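\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\D}{\mathsf D}
\newcommand{\Sf}{\mathsf S}
\newcommand{\dd}{\mathsf d}
\newcommand{\lft}{\mathsf l}
\newcommand{\flp}{\mathsf c}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\summ}{\mathrel{\boxplus}}
\newcommand{\R}{\mathbb R}

\title{Cartesian Coherent Differentiation in Coordinates}
\author{Claude}
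\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Walch justify their notion of cartesian coherent differential category by two comparisons: its instances with $\D X=X\with X$ are the cartesian differential categories, and the Kleisli category of a model of coherent differentiation is an instance. We give short and self-contained proofs of both by computing with generalized elements. The first is read off a single formula for $\D^2f$, and the second needs only the definition of Kleisli composition. The original proof of the second comparison uses a diagram which is absent from its statement. We show that this diagram is necessary and sufficient, and that it does not follow from the other hypotheses.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The derivative of a map $f$ can be presented as an operation $(x,u)\mapsto f'(x)\cdot u$ subject to equations, or as a functor
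\[
  \D f(x,u)=(f(x),\,f'(x)\cdot u)
\]
subject to naturality conditions. The first presentation is that of the cartesian differential categories (CDC) of Blute, Cockett and Seely~\cite{BCS09}, where any two parallel morphisms can be added. The second one still makes sense when addition is partial, provided that $(x,u)$ ranges over summable pairs. On this idea Ehrhard~\cite{Ehr23} built coherent differentiation, a structure on models $\cL$ of Linear Logic (LL) such as probabilistic coherence spaces.

Ehrhard and Walch~\cite{EW23} asked for a cartesian notion which both generalizes CDCs and includes the Kleisli categories $\cL_{\oc}$ of these models. Their answer is the notion of \emph{cartesian coherent differential category} (CCDC), together with one theorem for each of the two requirements. These two theorems are our subject. We do not revisit the term language which is also studied in~\cite{EW23}.

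The comparison with CDCs is obtained there from seven statements which translate the axioms one at a time. These rest on a preliminary study of linear morphisms and of products. The correspondence is taken up again in~\cite{Wal25}. The Kleisli theorem is obtained from the theory of distributive laws~\cite{Str72,PW02}, through their bijection with liftings, their composition and their morphisms. Distributive laws remain the organizing tool of the later accounts~\cite{EW25,EW26}.

We use none of these intermediate results. For the first theorem, the chain rule and the linearity of the projections already give
\[
  \D^2f(x,u,v,w)=\bigl(f(x),\ \dd f(x,u),\ \dd f(x,v),\ \dd\dd f(x,u,v,w)\bigr).
\]
Substituting this in the naturality squares turns them into the CDC equations, in both directions at once. For the second theorem, a generalized element of $X$ in $\cL_{\oc}$ is already a generalized element of $X$ in $\cL$. So the axioms on sums and products need no transport, and one line of calculation settles all the naturality axioms.

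The individual calculations have precedents. That the structural maps are natural in a CDC is due to Cockett and Cruttwell~\cite[Prop.~4.7]{CC14}, and expanding $\D^2f$ is familiar from that context. What we exploit is that the expansion needs only two of the axioms, and no total sum. The derivative of a pair is computed as by Lemay~\cite{Lem18}. The two displayed calculations in the proof of Theorem~\ref{thm:kleisli} are instances of the standard ones behind~\cite{Str72,PW02}. The gain is that the theorems need nothing more.

The statement of the Kleisli theorem requires a correction. In~\cite{EW23} it is stated under Ehrhard's axioms. Its proof then arrives at a further diagram, involving the lift $\lft$, which the authors note is not among these axioms and which they do not derive. We prove that all CCDC axioms but one hold without this diagram, and that the remaining one is equivalent to it. We then exhibit a model of Ehrhard's axioms where it fails, which we have not found in the literature. So the statement as printed is false for the induced structure, and the hypothesis which we add cannot be weakened. The counterexample plays no role in the proofs of the two theorems.

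\section{Summability and differential structures}
\label{sec:defs}

This section recalls the definitions of~\cite{EW23}. Let $\cC$ be a category with distinguished morphisms $0$ such that $0\circ f=0$. An \emph{element} of $X$ is a morphism $x\in\cC(U,X)$ for some $U$, and we write $f(x)$ for $f\circ x$. Elements occurring in the same formula have the same domain. Since $\id_X$ is an element of $X$, an equation between morphisms can be checked on elements.

\subsection{Left summability structures}

Assume given, for each $X$, an object $\D X$ and morphisms $\pi_0,\pi_1,\sigma\in\cC(\D X,X)$ with $\pi_0,\pi_1$ jointly monic. Elements $x,u$ of $X$ are \emph{summable}, written $x\summ u$, when some element $p$ of $\D X$ has $\pi_0(p)=x$ and $\pi_1(p)=u$. We then write $p=(x,u)$ and $x+u=\sigma(p)$. Pairs and sums commute with precomposition, and $\sigma=\pi_0+\pi_1$. A morphism $h$ is \emph{additive} if $h(0)=0$ and $h(x+u)=h(x)+h(u)$ whenever $x\summ u$. Here and below, asserting an equation includes asserting that its right-hand side is defined.

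\begin{definition}\label{def:sum}
These data form a \emph{left summability structure} if
\begin{itemize}
\item[(S1)] $\pi_0$, $\pi_1$ and $\sigma$ are additive;
\item[(S2)] $x=x+0$ for all $x$, and $x+u=u+x$ whenever $x\summ u$;
\item[(S3)] $\sigma(p)\summ\sigma(q)$ implies $p\summ q$.
\end{itemize}
When $\cC$ is cartesian, with projections $\pr_0,\pr_1$ and pairing $\langle\_,\_\rangle$, the structure is \emph{compatible with products} if zero, summability and sums in each $X_0\with X_1$ are computed componentwise.
\end{definition}

In~\cite{EW23}, (S2) is required only for $x=\id$ and for $(x,u)=\id$. This is equivalent, by precomposition.

We write $(x,u,v,w)$ for the element $((x,u),(v,w))$ of $\D^2X$. By (S1) and (S3), it exists exactly when $(x+u)+(v+w)$ is defined. In that case (S1) gives $(x,u)+(v,w)=(x+v,u+w)$, and applying $\sigma$ gives
\[
  (x+u)+(v+w)=(x+v)+(u+w).
\]
The case $v=0$ is associativity, so hom-sets are partial commutative monoids. The following four morphisms are therefore well defined:
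\begin{align*}
  \iota_0(x)&=(x,0), & \theta(x,u,v,w)&=(x,u+v),\\
  \lft(x,u)&=(x,0,0,u), & \flp(x,u,v,w)&=(x,v,u,w).
\end{align*}

\subsection{Differential structures}

A \emph{pre-differential structure} is a left summability structure with an assignment of some $\D f\in\cC(\D X,\D Y)$ to each $f\in\cC(X,Y)$, such that $\pi_0\circ\D f=f\circ\pi_0$. Setting $\dd f=\pi_1\circ\D f$, we have $\D f=(f\circ\pi_0,\dd f)$. A morphism $h$ is \emph{$\D$-linear} if $\dd h=h\circ\pi_1$, $\sigma\circ\D h=h\circ\sigma$ and $h\circ0=0$.

\begin{definition}\label{def:ccdc}
A pre-differential structure is a \emph{differential structure} if it satisfies:
\begin{center}
\begin{tabular}{ll}
(Dproj-lin) & $\dd\pi_i=\pi_i\circ\pi_1$ for $i=0,1$;\\
(Dsum-lin) & $\dd\sigma=\sigma\circ\pi_1$ and $\dd0=0$;\\
(D-chain) & $\D$ is a functor;\\
(D-add) & $\iota_0$ and $\theta$ are natural;\\
(D-lin) & $\lft$ is natural;\\
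(D-Schwarz) & $\flp$ is natural.
\end{tabular}
\end{center}
A \emph{CCDC} is a cartesian category with a differential structure whose summability structure is compatible with products, and for which all projections $\pr_i$ are $\D$-linear.
\end{definition}

\section{Reading the axioms on coordinates}

\begin{proposition}\label{prop:equations}
A pre-differential structure is a differential structure if and only if the following hold, for all morphisms $f,g$ of suitable types and all elements $(x,u)$ of $\D X$ and $(x,u,v,w)$ of $\D^2X$:
\begin{enumerate}
\item[(1)] $\dd\pi_i=\pi_i\circ\pi_1$;
\item[(2)] $\dd0=0$, and $\dd(f+g)=\dd f+\dd g$ whenever $f\summ g$;
\item[(3)] $\dd\,\id=\pi_1$ and $\dd(g\circ f)=\dd g\circ(f\circ\pi_0,\dd f)$;
\item[(4)] $\dd f(x,0)=0$ and $\dd f(x,u+v)=\dd f(x,u)+\dd f(x,v)$;
\item[(5)] $\dd\dd f(x,0,0,u)=\dd f(x,u)$;
\item[(6)] $\dd\dd f(x,v,u,w)=\dd\dd f(x,u,v,w)$.
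\end{enumerate}
\end{proposition}

\begin{proof}
Equation (1) is (Dproj-lin). Equation (3) is the second coordinate of (D-chain), whose first coordinate always holds. So we may assume (1) and (3).

By (3), if $\dd h=h\circ\pi_1$ then $\dd(h\circ k)=h\circ\dd k$. Take $k=(f,g)$. With $h=\pi_i$ we get $\dd(f,g)=(\dd f,\dd g)$. With $h=\sigma$ we then see that (Dsum-lin) implies (2). The converse is the case $f=\pi_0$, $g=\pi_1$ of (2).

Since $\D f=(f\circ\pi_0,\dd f)$, we have
\[
  \D^2f=(\D f\circ\pi_0,\ \dd\D f)=\bigl(\D f\circ\pi_0,\ (\dd(f\circ\pi_0),\dd\dd f)\bigr).
\]
By (3) and (1), $\dd(f\circ\pi_0)(x,u,v,w)=\dd f(x,v)$. Hence
\[
  \D^2f(x,u,v,w)=\bigl(f(x),\ \dd f(x,u),\ \dd f(x,v),\ \dd\dd f(x,u,v,w)\bigr).
\]
We can now list both sides of the naturality square of each $\alpha:\D^m\to\D^n$, evaluated at $x$, $(x,u)$ or $(x,u,v,w)$. We omit the first coordinate, which is always $f(x)$.
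\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\alpha & \D^nf\circ\alpha & \alpha\circ\D^mf\\ \hline
\iota_0 & \dd f(x,0) & 0\\
\theta & \dd f(x,u+v) & \dd f(x,u)+\dd f(x,v)\\
\lft & \dd f(x,0),\ \dd f(x,0),\ \dd\dd f(x,0,0,u) & 0,\ 0,\ \dd f(x,u)\\
\flp & \dd f(x,v),\ \dd f(x,u),\ \dd\dd f(x,v,u,w) & \dd f(x,v),\ \dd f(x,u),\ \dd\dd f(x,u,v,w)
\end{array}
\]
The two columns agree exactly when (4), (5) and (6) hold.
\end{proof}

\section{Comparison with cartesian differential categories}

We recall the definition of~\cite{BCS09}, in the form given in~\cite{CC14,Lem18} and used in~\cite{EW23}.

\begin{definition}
A cartesian category is \emph{cartesian left additive} if its hom-sets are commutative monoids, precomposition preserves $0$ and $+$, and the projections are additive. It is a \emph{CDC} if it also has an operator $\dd:\cC(X,Y)\to\cC(X\with X,Y)$ which satisfies
\begin{enumerate}
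\item[(1$'$)] $\dd\pr_i=\pr_i\circ\pr_1$ for the projections of every binary product,
\end{enumerate}
and the equations (2)--(6) above, read with $\pi_i=\pr_i$ and $(x,u)=\langle x,u\rangle$.
\end{definition}

\begin{theorem}\label{thm:cdc}
On any cartesian category, the CDC structures correspond bijectively to the CCDC structures with $\D X=X\with X$ and $\pi_i=\pr_i$. The correspondence is given by $\sigma=\pr_0+\pr_1$ and $\D f=\langle f\circ\pr_0,\dd f\rangle$.
\end{theorem}

\begin{proof}
With this choice of $\D X$ and $\pi_i$, all pairs are summable. By Section~\ref{sec:defs}, a left summability structure compatible with products then makes the category cartesian left additive. Conversely, in a cartesian left additive category put $\sigma=\pr_0+\pr_1$, so that $\sigma(x,u)$ is the given sum. Zero and sums are componentwise because the projections are additive. Hence $\sigma$ is additive by the commutative monoid laws, and (S2), (S3) are clear. The two constructions are mutually inverse since $\sigma=\pi_0+\pi_1$ always holds.

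A pre-differential structure is now just an arbitrary operator $\dd$. An additive $h$ with $\dd h=h\circ\pi_1$ is $\D$-linear, because $\sigma(\D h(x,u))=h(x)+h(u)=h(x+u)$. So the $\D$-linearity of the projections is (1$'$), which contains (1). Proposition~\ref{prop:equations} concludes.
\end{proof}

\section{Kleisli category of a summable category}

\subsection{The induced structure}

Let $\cL$ be a cartesian category with zero morphisms ($h\,0=0=0\,h$), whose composition we write by juxtaposition. We assume that it is \emph{summable} as a cartesian category~\cite{Ehr23}. Thus we have a functor $\Sf$ and natural transformations $\pi_0,\pi_1,\sigma:\Sf\to\mathsf{Id}$, with $\pi_0,\pi_1$ jointly monic, such that (S2) and (S3) hold and $\langle\Sf\pr_0,\Sf\pr_1\rangle$ is invertible.

By naturality, $\Sf h\,(x,u)=(hx,hu)$ and every morphism $h$ is additive. Hence (S1) holds and $\iota_0,\theta,\lft,\flp$ are natural for $\Sf$. The inverse of $\langle\Sf\pr_0,\Sf\pr_1\rangle$ turns summable components into a summable pair, so the structure is compatible with products.

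Let $(\oc,\der,\dig)$ be any comonad on $\cL$. Its Kleisli category has $\cL_{\oc}(X,Y)=\cL(\oc X,Y)$ and $g\circ f=g\,\oc f\,\dig$. The functor $J:\cL\to\cL_{\oc}$ given by $Jh=h\,\der$ satisfies
\begin{equation}\label{eq:J}
  Jh\circ f=h\,f,\qquad f\circ Jh=f\,\oc h.
\end{equation}
The products of $\cL_{\oc}$ are those of $\cL$, with projections $J\pr_i$ and the same pairing.

Given a natural transformation $\partial_X\in\cL(\oc\Sf X,\Sf\oc X)$, put $\partial^{(0)}=\id$, $\partial^{(1)}=\partial$ and $\partial^{(2)}_X=\Sf\partial_X\,\partial_{\Sf X}$. We say that $\partial$ \emph{commutes with} a natural $\alpha:\Sf^m\to\Sf^n$, where $m,n\le2$, if
\[
  \alpha_{\oc X}\,\partial^{(m)}_X=\partial^{(n)}_X\,\oc\alpha_X .
\]
Ehrhard's axioms for a differential structure~\cite{Ehr23} are:
\begin{center}
\begin{tabular}{ll}
($\partial$-chain) & $\Sf\der\,\partial=\der$ and $\Sf\dig\,\partial=\partial\,\oc\partial\,\dig$;\\
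($\partial$-local) & $\partial$ commutes with $\pi_0$;\\
($\partial$-lin) & $\partial$ commutes with $\iota_0$ and $\theta$;\\
($\partial$-Schwarz) & $\partial$ commutes with $\flp$;
\end{tabular}
\end{center}
and an axiom ($\partial$-$\with$) about the Seely isomorphisms, which is not needed before Section~\ref{sec:example}. The \emph{induced structure} on $\cL_{\oc}$ consists of $\D X=\Sf X$, the morphisms $J\pi_0,J\pi_1,J\sigma$, and $\D f=\Sf f\,\partial$.

\begin{theorem}\label{thm:kleisli}
Under the four axioms listed above, the induced structure satisfies every axiom of a CCDC except possibly \textup{(D-lin)}. It is a CCDC if and only if $\partial$ also commutes with $\lft$.
\end{theorem}

\begin{proof}
\emph{Sums and products.} An element of $X$ with domain $U$ in $\cL_{\oc}$ is an element of $X$ with domain $\oc U$ in $\cL$. By \eqref{eq:J}, $Jh$ acts on it as $h$ does. Joint monicity and Definition~\ref{def:sum} only mention $0$ and the action of $\pi_i,\sigma,\pr_i$ on elements, so they hold in $\cL_{\oc}$ because they hold in $\cL$. For the same reason, the four structural maps of $\cL_{\oc}$ are $J\iota_0,J\theta,J\lft,J\flp$.

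\emph{Functoriality and linearity.} By ($\partial$-chain) and the naturality of $\partial$, we have $\D(Jh)=\Sf h\,\Sf\der\,\partial=J(\Sf h)$ and
\[
  \D g\circ\D f=\Sf g\,\partial\,\oc\Sf f\,\oc\partial\,\dig
  =\Sf g\,\Sf\oc f\,\partial\,\oc\partial\,\dig
  =\Sf(g\,\oc f\,\dig)\,\partial=\D(g\circ f).
\]
So $\D$ is a functor. The three equations expressing that $Jh$ is $\D$-linear are the images under $J$ of $\pi_1\,\Sf h=h\,\pi_1$, $\sigma\,\Sf h=h\,\sigma$ and $h\,0=0$. Taking $h=\pi_i,\sigma,0,\pr_i$ gives (Dproj-lin), (Dsum-lin) and the $\D$-linearity of the projections.

\emph{Naturality.} By definition, $\D^nf=\Sf^nf\,\partial^{(n)}$ for $n\le2$. For a natural $\alpha:\Sf^m\to\Sf^n$, \eqref{eq:J} gives
\[
  J\alpha\circ\D^mf=\Sf^nf\,\bigl(\alpha\,\partial^{(m)}\bigr),
  \qquad
  \D^nf\circ J\alpha=\Sf^nf\,\bigl(\partial^{(n)}\,\oc\alpha\bigr).
\]
These agree for all $f$ if $\partial$ commutes with $\alpha$, and the converse is the case $f=\id_{\oc X}$. For $\alpha=\pi_0$ this shows that we have a pre-differential structure. For $\alpha=\iota_0,\theta,\flp$ it gives (D-add) and (D-Schwarz). For $\alpha=\lft$ it gives the last assertion.
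\end{proof}

\subsection{The example of coalgebras with an involution}
\label{sec:example}

We now show that the condition on $\lft$ cannot be omitted, even in a model of LL satisfying all of Ehrhard's axioms. In a Seely category we have isomorphisms $\mathsf m^0:1\to\oc\top$ and $\mathsf m^2:\oc X_0\otimes\oc X_1\to\oc(X_0\with X_1)$. Let $\mathsf L:\Sf A\otimes\Sf B\to\Sf(A\otimes B)$ have coordinates $\pi_0\otimes\pi_0$ and $\pi_1\otimes\pi_0+\pi_0\otimes\pi_1$. The axiom ($\partial$-$\with$) consists of the equations
\begin{align*}
  \Sf(\mathsf m^0)^{-1}\,\partial_\top&=\iota_0\,(\mathsf m^0)^{-1}\,\oc0,\\
  \Sf(\mathsf m^2)^{-1}\,\partial_{X_0\with X_1}
  &=\mathsf L\,(\partial\otimes\partial)\,(\mathsf m^2)^{-1}\,\oc\langle\Sf\pr_0,\Sf\pr_1\rangle.
\end{align*}

We use two classical facts. First, the forgetful functor from cocommutative coalgebras to vector spaces has a right adjoint, the cofree cocommutative coalgebra (see~\cite{Swe69}, and~\cite{CM17} for its use in LL). Second, let a strong symmetric monoidal functor go from a cartesian category $\cK$ to a symmetric monoidal closed category $\cL$ with finite products. If it has a right adjoint, then the resulting comonad makes $\cL$ a Seely category~\cite{Ben95,Mel09}. Here $(\mathsf m^2)^{-1}$ is the pairing in $\cK$ of $\oc\pr_0$ and $\oc\pr_1$, and $(\mathsf m^0)^{-1}$ is the terminal map.

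We obtain $\partial$ from a coalgebra which represents $\Sf$, following the method of~\cite{Ehr23}. The additional ingredient is a sign.

\begin{proposition}\label{prop:counterexample}
There is a summable, symmetric monoidal closed Seely category with a natural transformation $\partial$ which satisfies Ehrhard's five axioms and does not commute with $\lft$.
\end{proposition}

\begin{proof}
\emph{The model.} Let $\cL$ be the category of real vector spaces, with $\Sf X=X\oplus X$ and the usual sum. Tensor products and currying preserve sums, as~\cite{Ehr23} requires in the monoidal closed case. Let $\cK$ be the category of cocommutative counital coalgebras with an involutive automorphism $\tau$, and of coalgebra morphisms commuting with $\tau$. It is cartesian, with product $\otimes$ and terminal object $\R$.

Let $\oc X$ be the cofree cocommutative coalgebra on $X\oplus X$, with the involution induced by swapping the summands. For $K$ in $\cK$, a linear map $x:K\to X$ amounts to an equivariant linear map $\langle x,x\tau\rangle:K\to X\oplus X$. Thus
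\begin{equation}\label{eq:univ}
  \text{each linear $x:K\to X$ is $\der\,\hat x$ for a unique $\cK$-morphism $\hat x:K\to\oc X$.}
\end{equation}
So the forgetful functor $\cK\to\cL$ has a right adjoint, and $\cL$ is a Seely category. The maps $\oc h$ and $\dig$ are $\cK$-morphisms.

Let $I$ be the object of $\cK$ with basis $e_0,e_1$, counit $e_0\mapsto1$, $e_1\mapsto0$, and
\[
  \Delta e_0=e_0\otimes e_0,\quad
  \Delta e_1=e_0\otimes e_1+e_1\otimes e_0,\quad
  \tau e_0=e_0,\quad \tau e_1=-e_1 .
\]
Identify $\Sf X$ with $\mathrm{Hom}(I,X)$, so that each $g:K\to\Sf^nX$ has a transpose $g^\flat:K\otimes I^{\otimes n}\to X$. Then $\pi_0,\iota_0,\theta,\flp$ are precomposition with $1\mapsto e_0$, the counit, $\Delta$ and the symmetry, respectively. These four maps are $\cK$-morphisms.

Call $g:K\to\Sf^n\oc Y$ \emph{good} if $g^\flat$ is a $\cK$-morphism. By \eqref{eq:univ}, a good map $g$ is determined by $\Sf^n\der\,g$, which can be prescribed freely. Define $\partial$ as the good map with $\Sf\der\,\partial=\der$. Then $\partial^{(2)}$ is good, with transpose $\partial^\flat(\partial^\flat\otimes I)$, and $\Sf^2\der\,\partial^{(2)}=\der$.

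\emph{The five axioms.} Goodness is preserved by precomposition with a $\cK$-morphism, and by postcomposition with $\Sf^n$ of a $\cK$-morphism or with any $\alpha\in\{\pi_0,\iota_0,\theta,\flp\}$. So each of the equations
\[
  \Sf\oc h\,\partial=\partial\,\oc\Sf h,\qquad
  \Sf\dig\,\partial=\partial\,\oc\partial\,\dig,\qquad
  \alpha\,\partial^{(m)}=\partial^{(n)}\,\oc\alpha
\]
compares two good maps. After composing with the appropriate $\Sf^n\der$, both sides become $\Sf h\,\der$, $\partial$ and $\alpha\,\der$, respectively. Hence these equations hold.

For ($\partial$-$\with$), note that $\mathsf L(\varphi\otimes\psi)=(\varphi\otimes\psi)\Delta$. So the transposes of all four sides are $\cK$-morphisms. In the first equation their target is terminal. In the second it is the product $\oc X_0\otimes\oc X_1$, and their components are $\oc\pr_i\,\partial^\flat$ and $\partial^\flat(\oc\Sf\pr_i\otimes I)$. These agree by the naturality of $\partial$.

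\emph{The lift.} The transpose of $\lft\,\partial$ sends $z\otimes e_1\otimes e_1$ to $\partial^\flat(z\otimes e_1)$. If $\lft\,\partial$ were equal to the good map $\partial^{(2)}\,\oc\lft$, this transpose would commute with $\tau$. As $\tau$ fixes $e_1\otimes e_1$, we would get
\[
  \partial^\flat(\tau z\otimes e_1)=\tau\,\partial^\flat(z\otimes e_1)=-\partial^\flat(\tau z\otimes e_1),
\]
where the second equality holds because $\partial$ is good. Then $\pi_1\partial=0$, and so $\pi_1\,\der_{\Sf X}=\der\,\pi_1\partial=0$. But $\der_{\Sf X}$ is surjective, by \eqref{eq:univ} with $K=\R$. This is a contradiction for $X\neq0$.
\end{proof}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

Both comparisons of~\cite{EW23} follow directly from the definitions once these are evaluated on elements. The formula for $\D^2f$ gives the equational form of the axioms, for partial as well as total sums, and hence the comparison with CDCs. The Kleisli theorem holds for an arbitrary comonad on a summable cartesian category, with no monoidal structure, exactly when $\partial$ also commutes with the lift. By Proposition~\ref{prop:counterexample}, this condition has to be added to Ehrhard's axioms if the induced structure is to be a CCDC.

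\end{document}
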